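\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of an explicit zero-counting estimate\\ for Dedekind zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Amberger's estimate for the number of zeros of a Dedekind zeta-function up to height $T\ge1$, with the same constants $(C_1,C_2,C_3)=(0.194,7.806,1.808)$. The proof applies Weil's explicit formula to one pair of elementary test functions and needs no computer verification. It also shows that every $C_1>1/(2\pi)=0.1591\ldots$ is admissible.
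\end{abstract}

\section{Introduction}

Let $K$ be a number field with $r_1$ real and $r_2$ complex places, degree $n_K=r_1+2r_2$ and absolute discriminant $d_K$. For $\re(s)>1$ its Dedekind zeta-function is the product
\[
\zeta_K(s)=\prod_{\mathfrak p}\left(1-(N\mathfrak p)^{-s}\right)^{-1}
\]
over the prime ideals of $K$. The completed function
\[
\xi_K(s)=s(s-1)\,d_K^{s/2}\left(\pi^{-s/2}\Gamma(s/2)\right)^{r_1}\left(2(2\pi)^{-s}\Gamma(s)\right)^{r_2}\zeta_K(s)
\]
is entire and invariant under $s\mapsto1-s$. Its zeros $\rho=\beta+i\omega$, the non-trivial zeros of $\zeta_K$, satisfy $0<\beta<1$. We always list them with multiplicity, and we put
\[
N_K(T)=\sum_\rho\chi_T(\omega),\qquad\text{where}\quad \chi_T(t)=\frac{\sgn(T+t)+\sgn(T-t)}2
\]
and $\sgn0=0$. Thus $N_K(T)$ counts the zeros with $|\omega|\le T$, those with $|\omega|=T$ having weight $\frac12$. We call a triple $(C_1,C_2,C_3)$ \emph{admissible} if
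\begin{equation}\label{eq:goal}
\left|N_K(T)-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^{n_K}\right)\right|\le C_1(\log d_K+n_K\log T)+C_2n_K+C_3
\end{equation}
for every $K$ and every $T\ge1$. Table~\ref{tab:known} shows some triples from the literature.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $C_1$ & $C_2$ & $C_3$\\
\hline
Kadiri and Ng \cite{KN} & 0.506 & 16.950 & 7.663\\
Trudgian \cite{Trudgian} & 0.316 & 5.872 & 3.655\\
Hasanalizade, Shen and Wong \cite{HSW} & 0.22737 & 23.02528 & 4.51954\\
Amberger \cite{Amberger} & 0.194 & 7.806 & 1.808\\
Bellotti and Wong \cite{BW} & 0.1892 & 9.484 & 2.007\\
\hline
\end{tabular}
\caption{Earlier constants in \eqref{eq:goal}, as recorded in \cite{Amberger,BW}.}
\label{tab:known}
\end{table}

The first three rows descend from Backlund's method. Amberger, following an idea of Turing, instead writes the error as a sum over the zeros and bounds each term by a function that is harmonic across the critical strip. The resulting bound splits according to the factors of $\xi_K$. The majorant in \cite{Amberger} has four numerically fitted parameters, and four steps of the proof are certified by computer: the majorant inequality, the polynomial factor, the gamma factor, and a maximization for each prime up to $10^5$. Bellotti and Wong add a fifth parameter and extend the method to Artin $L$-functions.

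We keep Amberger's plan of bounding each zero's contribution throughout the strip and then treating the factors separately. We carry it out by inserting
\begin{equation}\label{eq:F}
F_\pm(x)=\frac1{\pi\cosh ax}\left(\frac{\sin Tx}x\pm a\cos Tx\right),\qquad a>\frac12,
\end{equation}
into Weil's explicit formula. The real parts of the transforms of $F_+$ and $F_-$ lie above and below $\chi_T$ in the whole critical strip, and the proof of this reduces to the inequality $\frac2\pi\theta\le\sin\theta$ on $[0,\frac\pi2]$. Since $F_\pm(0)=(T\pm a)/\pi$, the leading constant is $a/\pi$. The gamma factor is handled by an alternating series, without Stirling's formula, and the primes by the integral test for $\zeta$ and $\zeta'$ at one real point.

Several ingredients have been used before. Counting zeros by putting majorants and minorants of $\chi_T$ into the explicit formula is the method of Goldston and Gonek \cite{GG} and of Carneiro, Chandee and Milinovich \cite{CCM}, who assume the Riemann hypothesis. Dividing a test function by a hyperbolic cosine, to control zeros off the critical line, comes from the discriminant bounds of Odlyzko, Serre and Poitou \cite{Poitou,Odlyzko}. The first summand of \eqref{eq:F} is the test function with which B\"uthe \cite{Buthe}, continuing work with Franke, Jost and Kleinjung, checks that a list of computed zeros is complete. What we add is the second summand, which turns this approximation of $\chi_T$ into one-sided bounds. The underlying inequality \eqref{eq:key} is modelled on Beurling's inequality for the sign function on the real line, see \cite{Vaaler}.

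Recent preprints announce proofs of the Riemann hypothesis for $\zeta_K$; see \cite{Liu} and the references there. We make no use of them. We need to know only that the zeros lie in the critical strip.

\section{Results}

Our purpose is to give a new proof of the following two statements from \cite{Amberger}.

\begin{theorem}\label{thm:main}
For every number field $K$ and every $T\ge1$,
\[
\left|N_K(T)-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^{n_K}\right)\right|\le0.194(\log d_K+n_K\log T)+7.806\,n_K+1.808 .
\]
\end{theorem}

\begin{corollary}\label{cor:riemann}
Let $N(T)$ count the non-trivial zeros of the Riemann zeta-function with $0<\omega\le T$, those with $\omega=T$ having weight $\frac12$. For $T\ge1$,
\[
\left|N(T)-\frac T{2\pi}\log\frac T{2\pi e}\right|\le0.097\log T+4.807 .
\]
\end{corollary}

Theorem~\ref{thm:main} comes from the choice $a=0.609$. Smaller values of $a$ give leading constants below all those in Table~\ref{tab:known}, at the price of a larger $C_2$.

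\begin{theorem}\label{thm:eta}
For $0<\eta\le\frac1{10}$, the triple $\left(\frac1{2\pi}+\frac\eta\pi,\ \frac4{\pi\eta},\ 2.09\right)$ is admissible.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

The one result we quote is Weil's explicit formula in the form given by Poitou \cite{Poitou}; see also \cite[Section~2]{Odlyzko} and \cite[equation~(1)]{BF}. Let $\gamma$ be Euler's constant, and define $\Lambda_K$ by $-\zeta_K'(s)/\zeta_K(s)=\sum_{m\ge2}\Lambda_K(m)m^{-s}$.

\begin{proposition}[Explicit formula]\label{prop:explicit}
Let $F\colon\R\to\R$ be even and continuously differentiable, with $F(x)$ and $F'(x)$ both $O(e^{-(1/2+\varepsilon)|x|})$ for some $\varepsilon>0$. Put $\Phi(s)=\int_\R F(x)e^{(s-1/2)x}\,dx$. Then
\begin{equation}\label{eq:explicit}
\sum_\rho\Phi(\rho)=2\Phi(1)+F(0)\log d_K+n_KA(F)-r_1B(F)-P(F),
\end{equation}
where the zeros are summed in order of increasing $|\omega|$ and
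\begin{gather*}
A(F)=\int_0^\infty\frac{F(0)-F(x)}{2\sinh(x/2)}\,dx-F(0)\log(8\pi e^\gamma),\\
B(F)=\int_0^\infty\frac{F(x)}{2\cosh(x/2)}\,dx,\qquad
P(F)=2\sum_{m\ge2}\frac{\Lambda_K(m)}{\sqrt m}F(\log m).
\end{gather*}
\end{proposition}

(We have merged the two terms containing $r_1$ in the cited statements, using that $1/(2\cosh(x/2))$ has integral $\pi/2$ over $(0,\infty)$.)

From now on let
\[
T\ge1,\qquad \frac12<a\le0.609,\qquad \lambda=\frac\pi{2a},
\]
so that $2.57<\lambda<\pi$. The functions $F_\pm$ in \eqref{eq:F} satisfy the hypotheses of Proposition~\ref{prop:explicit}, and we denote their transforms by $\Phi_\pm$. To describe these, define for $x\in\R$ and $|y|<\frac\pi2$
\begin{align*}
V(x,y)&=\re\frac1{\cosh(x+iy)}=\frac{\cosh x\cos y}{\sinh^2x+\cos^2y},\\
U(x,y)&=\frac2\pi\int_0^xV(v,y)\,dv=\frac2\pi\arctan\frac{\sinh x}{\cos y}.
\end{align*}
Note that $V$ is positive and even in each variable, and that $U$ is odd in $x$.

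\begin{lemma}\label{lem:majorant}
Let $s=\frac12+b+it$ with $|b|\le\frac12$ and $t\in\R$. Then
\begin{equation}\label{eq:Phi}
\re\Phi_\pm(s)=\frac12\sum_{\kappa\in\{1,-1\}}(U\pm V)\bigl(\lambda(T+\kappa t),\lambda b\bigr),
\end{equation}
and
\begin{equation}\label{eq:sandwich}
\re\Phi_-(s)\le\chi_T(t)\le\re\Phi_+(s).
\end{equation}
\end{lemma}

\begin{proof}
The standard Fourier integral
\begin{equation}\label{eq:sech}
\int_\R\frac{e^{izx}}{\cosh\alpha x}\,dx=\frac{\pi}{\alpha\cosh(\pi z/(2\alpha))}\qquad(|\im z|<\alpha),
\end{equation}
taken with $\alpha=a$ and $z=t\pm\tau-ib$, gives for real $\tau$
\[
\re\int_\R\frac{\cos\tau x}{\pi\cosh ax}\,e^{(b+it)x}\,dx=\frac1{2a}\sum_{\kappa\in\{1,-1\}}V\bigl(\lambda(\tau+\kappa t),\lambda b\bigr).
\]
Setting $\tau=T$ and multiplying by $\pm a$ yields the $V$-terms of \eqref{eq:Phi}. Since $\frac{\sin Tx}x=\int_0^T\cos\tau x\,d\tau$, integrating over $0\le\tau\le T$ yields the $U$-terms; the two values at $\tau=0$ cancel because $U$ is odd.

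By \eqref{eq:Phi} and the definition of $\chi_T$, the bounds \eqref{eq:sandwich} follow from
\begin{equation}\label{eq:key}
|\sgn x-U(x,y)|\le V(x,y).
\end{equation}
This is trivial for $x=0$, and by symmetry we may assume $x>0$. Let $\theta\in(0,\frac\pi2)$ be the angle with $\tan\theta=\cos y/\sinh x$. Then
\[
0<1-U(x,y)=\frac2\pi\theta\le\sin\theta=\frac{\cos y}{\sqrt{\sinh^2x+\cos^2y}}\le V(x,y),
\]
where the last step holds because $\sinh^2x+\cos^2y\le\cosh^2x$.
\end{proof}

\begin{remark}
The motivation for \eqref{eq:F} is as follows. The function $U$ is the bounded harmonic function on $|y|<\frac\pi2$ with boundary values $\sgn x$, and $V$ is the Poisson integral of two equal masses placed at the jumps. As $U(0,0)=0$ and $V(0,0)=1$, the function $U+cV$ can majorize $\sgn x$ only if $c\ge1$. By \eqref{eq:key}, the value $c=1$ already suffices.
\end{remark}

Summing \eqref{eq:sandwich} over the zeros gives
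\begin{equation}\label{eq:N}
\sum_\rho\Phi_-(\rho)\le N_K(T)\le\sum_\rho\Phi_+(\rho),
\end{equation}
both sums being real by \eqref{eq:explicit}. The discriminant term in \eqref{eq:explicit} is exactly $\frac{T\pm a}\pi\log d_K$. We bound the other terms in turn, starting with the one that comes from the factor $s(s-1)$.

\begin{lemma}\label{lem:pole}
We have $2\Phi_+(1)\le2.09$ and $2\Phi_-(1)\ge-0.09$.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $\Phi_\pm(1)=(U\pm V)(\lambda T,\lambda/2)$. At this point $0\le U\le1$. Since $\cosh x/\sinh^2x$ decreases for $x>0$ and $2.57<\lambda<\pi$, we also have
\[
V(\lambda T,\lambda/2)\le\frac{\cosh2.57}{\sinh^22.57}\cos1.285<0.156\cdot0.282<0.045.\qedhere
\]
\end{proof}

The terms $A$ and $B$ come from the gamma factor.

\begin{lemma}\label{lem:gamma}
We have $B(F_+)\ge\frac15$ and $B(F_-)\le\frac14$, and
\begin{align*}
A(F_+)&\le\frac T\pi\log\frac T{2\pi e}+\frac a\pi\log\frac T{2\pi}+0.233,\\
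A(F_-)&\ge\frac T\pi\log\frac T{2\pi e}-\frac a\pi\log\frac T{2\pi}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:sech} with $\alpha=\pi$ and Fubini's theorem,
\[
4B(F_\pm)=\int_\R\frac{\Phi_\pm(\frac12+it)}{\cosh\pi t}\,dt .
\]
The weight $1/\cosh\pi t$ has total mass $1$, of which at most $\frac4\pi e^{-\pi}<\frac15$ lies outside $[-1,1]$. So \eqref{eq:sandwich} gives both bounds for $B$.

To treat $A$, define functions $g$ and $q$ on $[0,\infty)$ by
\[
g(x^2)=\frac x{2\sinh(x/2)\cosh ax}=1-x^2q(x).
\]
Then $g(0)=1$, $q(0)=\frac{a^2}2+\frac1{24}$, and
\begin{equation}\label{eq:split}
\frac{\pi F_\pm(x)}{2\sinh(x/2)}=\left(1-x^2q(x)\right)\left(\frac{\sin Tx}{x^2}\pm a\,\frac{\cos Tx}x\right).
\end{equation}
By the product formulas for $\sinh$ and $\cosh$, the function $g(v)$ is a product of factors $(1+cv)^{-1}$ with $c>0$. It is therefore positive, decreasing and log-convex, hence convex. It follows that
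\[
q(x)=\frac{g(0)-g(x^2)}{x^2}\qquad\text{and}\qquad r(x):=-2g'(x^2)
\]
both decrease to $0$ on $[0,\infty)$. For any function $w$ that does so, splitting the integral at the zeros of $\sin Tx$ produces an alternating series with decreasing terms, whence
\begin{equation}\label{eq:alternating}
0\le\int_0^\infty w(x)\sin Tx\,dx\le\frac{2w(0)}T.
\end{equation}
Put
\[
I=\int_0^\infty q(x)\sin Tx\,dx,\qquad J=\int_0^\infty xq(x)\cos Tx\,dx.
\]
By \eqref{eq:alternating} we have $0\le I\le a^2+\frac1{12}$. The function $xq(x)$ vanishes at $0$ and at $\infty$, and its derivative is $r-q$. Integration by parts and \eqref{eq:alternating} therefore give
\[
J=\frac1T\int_0^\infty\bigl(q(x)-r(x)\bigr)\sin Tx\,dx\le\frac IT\le I .
\]

Now let $\varepsilon\to0^+$. Up to errors $o(1)$ we have
\begin{gather*}
\int_\varepsilon^\infty\frac{dx}{2\sinh(x/2)}=\log\frac4\varepsilon,\qquad
\int_\varepsilon^\infty\frac{\cos Tx}x\,dx=-\log(e^\gamma\varepsilon T),\\
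\int_\varepsilon^\infty\frac{\sin Tx}{x^2}\,dx=T-T\log(e^\gamma\varepsilon T).
\end{gather*}
Indeed, the first integrand has the primitive $\log\tanh(x/4)$, the second formula is the usual expansion of the cosine integral, and the third follows from the second by parts. Inserting these and \eqref{eq:split} into the definition of $A$, with $\pi F_\pm(0)=T\pm a$, we obtain the identity
\[
\pi A(F_\pm)=(T\pm a)\log\frac T{2\pi}-T+I\pm aJ .
\]
The lemma follows, because
\[
I-aJ\ge(1-a)I\ge0\qquad\text{and}\qquad I+aJ\le(1+a)\left(a^2+\tfrac1{12}\right)<0.233\,\pi.\qedhere
\]
\end{proof}

It remains to bound the sum over prime powers.

\begin{lemma}\label{lem:primes}
If $a=0.609$, then $|P(F_\pm)|\le7.782\,n_K$.
\end{lemma}

\begin{proof}
We begin with two estimates that hold for every $a$ in our range. Write $a=\frac12+\eta$. The residue degrees of the prime ideals above a rational prime add up to at most $n_K$, so $0\le\Lambda_K(m)\le n_K\Lambda(m)$, where $\Lambda$ is the von Mangoldt function. Since $|\sin\vartheta\pm u\cos\vartheta|\le\sqrt{1+u^2}$, we get
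\begin{equation}\label{eq:P}
|P(F_\pm)|\le\frac{4n_K}\pi\sum_{m\ge2}\frac{\Lambda(m)}{m^{1+\eta}\log m}\,\varphi(a\log m),\qquad\text{where}\quad\varphi(u)=\frac{\sqrt{1+u^2}}{1+e^{-2u}}.
\end{equation}
Comparing sums with integrals gives
\begin{equation}\label{eq:zeta}
\frac1\eta+\frac12\le\zeta(1+\eta)\le\frac1\eta+1\qquad\text{and}\qquad-\zeta'(1+\eta)\le\frac1{\eta^2}+\frac1e .
\end{equation}
Here the lower bound is the trapezoid rule for the convex function $x^{-1-\eta}$. The last bound holds because $x^{-1-\eta}\log x$ is unimodal on $[1,\infty)$, with integral $\eta^{-2}$ and maximum less than $1/e$.

Now take $a=0.609$. We claim that $\varphi(u)\le u+0.34$ at each of the points $u=a\log m$. For $m=2$ we have $u>0.42$ and $\varphi(u)<0.76$. For $m\ge3$ we have $u+\frac13\ge1$, and so
\[
\left(u+\tfrac13\right)^2\left(1+e^{-2u}\right)^2\ge\left(u+\tfrac13\right)^2+2e^{-2u}=u^2+\tfrac19+\left(\tfrac23u+2e^{-2u}\right)>u^2+1,
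\]
because the last bracket has minimum value $\frac13(1+\log6)>\frac89$. This proves the claim. Hence, by \eqref{eq:P} and by \eqref{eq:zeta} with $\eta=0.109$,
\begin{align*}
|P(F_\pm)|&\le\frac{4n_K}\pi\left(-a\,\frac{\zeta'}\zeta(1+\eta)+0.34\log\zeta(1+\eta)\right)\\
&\le\frac{4n_K}\pi\,(0.609\cdot8.74+0.34\cdot2.32)<7.782\,n_K.\qedhere
\end{align*}
\end{proof}

To collect the estimates, write
\[
D=N_K(T)-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^{n_K}\right),\qquad L=\log d_K+n_K\log T\ge0 .
\]
By \eqref{eq:explicit}, \eqref{eq:N} and Lemmas \ref{lem:pole} and \ref{lem:gamma},
\begin{equation}\label{eq:final}
\begin{aligned}
D&\le\frac a\pi(L-n_K\log2\pi)+|P(F_+)|+0.233\,n_K-\frac{r_1}5+2.09,\\
-D&\le\frac a\pi(L-n_K\log2\pi)+|P(F_-)|+\frac{r_1}4+0.09 .
\end{aligned}
\end{equation}
Take $a=0.609$, so that $\frac a\pi<0.194$ and $\frac a\pi\log2\pi>0.356$. Lemma~\ref{lem:primes} and $r_1\le n_K$ give
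\[
D\le0.194L+7.659\,n_K-0.2\,r_1+2.09\qquad\text{and}\qquad-D\le0.194L+7.676\,n_K+0.09 .
\]
Both right-hand sides are at most $0.194L+7.806\,n_K+1.808$. For the second this is clear. For the first it amounts to $0.147\,n_K+0.2\,r_1\ge0.282$, which holds if $n_K\ge2$ and also if $n_K=r_1=1$. This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:riemann}]
The non-trivial zeros of $\zeta$ are non-real and occur in conjugate pairs, so $N(T)=\frac12N_{\mathbb Q}(T)$. Take $K=\mathbb Q$ in Theorem~\ref{thm:main} and divide by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Take $a=\frac12+\eta$. By \eqref{eq:zeta} we have $-\frac{\zeta'}\zeta(1+\eta)\le\frac1\eta$. With the trivial bound $\varphi(u)\le u+1$, and since $\frac1\eta\ge10$, inequality \eqref{eq:P} gives
\[
|P(F_\pm)|\le\frac{4n_K}\pi\left(\frac1{2\eta}+1+\log\left(1+\frac1\eta\right)\right)\le\frac{4n_K}{\pi\eta}.
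\]
Insert this into \eqref{eq:final} and use $\frac a\pi\log2\pi>\frac14$.
\end{proof}

\section{Methods}

No step of the proof relies on software. Every inequality over a range of values is proved analytically, and the numerical input consists of values of elementary functions at single points. For ease of checking we list the closer ones, with $a=0.609$ and $\eta=0.109$:
\begin{align*}
\frac{\cosh2.57}{\sinh^22.57}&=0.1557\ldots, & \cos1.285&=0.2819\ldots,\\
\frac{(1+a)(a^2+\frac1{12})}\pi&=0.2326\ldots, & \varphi(a\log2)&=0.7591\ldots,\\
\frac{\eta^{-2}+e^{-1}}{\eta^{-1}+\frac12}&=8.738\ldots, & \log(1+\eta^{-1})&=2.3198\ldots,\\
\frac a\pi&=0.1938\ldots, & \frac a\pi\log2\pi&=0.3562\ldots.
\end{align*}

\begin{thebibliography}{99}

\bibitem{Amberger}
V. Amberger, \emph{Estimating the number of zeros of Dedekind zeta-functions}, arXiv:2510.27444 (2025), revised version.

\bibitem{BF}
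K. Belabas and E. Friedman, \emph{Computing the residue of the Dedekind zeta function}, Math. Comp. \textbf{84} (2015), 357--369; arXiv:1305.0035.

\bibitem{BW}
C. Bellotti and P.-J. Wong, \emph{Counting zeros of Artin $L$-functions}, arXiv:2606.31441 (2026).

\bibitem{Buthe}
J. B\"uthe, \emph{A method for proving the completeness of a list of zeros of certain L-functions}, Math. Comp. \textbf{84} (2015), 2413--2431; arXiv:1308.6704.

\bibitem{CCM}
E. Carneiro, V. Chandee and M. B. Milinovich, \emph{A note on the zeros of zeta and $L$-functions}, Math. Z. \textbf{281} (2015), 315--332.

\bibitem{GG}
D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{39} (2007), 482--486.

\bibitem{HSW}
E. Hasanalizade, Q. Shen and P.-J. Wong, \emph{Counting zeros of Dedekind zeta functions}, Math. Comp. \textbf{91} (2022), 277--293.

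\bibitem{KN}
H. Kadiri and N. Ng, \emph{Explicit zero density theorems for Dedekind zeta functions}, J. Number Theory \textbf{132} (2012), 748--775.

\bibitem{Liu}
B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560 (2026).

\bibitem{Odlyzko}
A. M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, J. Th\'eor. Nombres Bordeaux \textbf{2} (1990), 119--141.

\bibitem{Poitou}
G. Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), expos\'e 6.

\bibitem{Trudgian}
T. S. Trudgian, \emph{An improved upper bound for the error in the zero-counting formulae for Dirichlet $L$-functions and Dedekind zeta-functions}, Math. Comp. \textbf{84} (2015), 1439--1450.

\bibitem{Vaaler}
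J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

\end{thebibliography}

\end{document}
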